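\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mat}{\mathrm M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\magn}[1]{\llbracket #1\rrbracket}
\newcommand{\pspace}{\textsc{PSpace}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\size}{size}

\title{A Short Proof of the Height Bound for Finite Matrix Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ait El Manssour, Guttenberg, Lhote, Shirmohammadi and Worrell recently proved
that the entries of a finite monoid of rational matrices have bit size
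polynomial in the encoding of its generators. We give a short proof of this
theorem from first principles. Beyond classical properties of the trace, it
consists of two telescoping sums and the pigeonhole principle. It needs no
change of basis, no factorisation forests, no exterior algebra and no results on
finite matrix groups. It also lowers the exponent in the height bound from
$O(d^7)$ to $O(d^4)$, where $d$ is the dimension. We recover the known
consequences for the finiteness, membership and integrality problems.
\end{abstract}

\section{Introduction}

\subsection{Main Results}

The transition matrices of a weighted automaton over $\Q$ generate a matrix
monoid, and many questions about the automaton are questions about this monoid.
For example, a minimal automaton takes finitely many values exactly when its
monoid is finite. Ait El Manssour, Guttenberg, Lhote, Shirmohammadi and
Worrell~\cite{AGLSW} study three problems about the monoid $X^*$ generated by a
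finite set $X\subseteq\mat_d(\Q)$.
\begin{enumerate}
\item \textbf{Finiteness Problem}: is $X^*$ finite?
\item \textbf{Finite Membership Problem}: assuming that $X^*$ is finite, does it
contain a given matrix?
\item \textbf{Integrality Problem}: does some change of basis turn all of $X^*$
into integer matrices?
\end{enumerate}
They show that the first is in \pspace, the second is \pspace-complete, and the
third is solvable in polynomial time. Their central theorem bounds the
\emph{height} $\magn{X^*}$, which measures both numerators and denominators: if
$X^*$ is finite, then $\magn{X^*}\le\magn X^{O(d^7)}$.

Our contribution is a simpler proof of this theorem. It gives the stronger bound
\[
\magn{X^*}\;\le\; d^{O(d^4)}\,\magn X^{3d^3}\;\le\;\magn X^{O(d^4)}
\]
with explicit constants (Theorem~\ref{thm:height}). The proof occupies
Sections~\ref{sec:prelim}--\ref{sec:height} and relies on no cited result. Its
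two main steps are Lemmas~\ref{lem:expand} and~\ref{lem:diameter}.
Sections~\ref{sec:pspace} and~\ref{sec:integrality} deduce the three complexity
results.

\subsection{Context and Related Work}

Finiteness is decidable by the work of McNaughton and Zalcstein~\cite{MZ},
Mandel and Simon~\cite{MS}, and Jacob~\cite{Jacob}. For groups, Babai, Beals and
Rockmore~\cite{BBR} gave a polynomial bit-size bound and a polynomial-time
algorithm. A trace argument of Sch\"utzenberger~\cite{Sch} bounds the cardinality
of a finite irreducible monoid by $(2d+1)^{d^2}$, and this has recently been
lowered to $3^{d^2}$~\cite{KR,St26}. For arbitrary finite monoids, Bumpus et
al.~\cite{BHKST} proved a \emph{diameter bound}: each element is a product of at
most $2^{O(d^2\log d)}$ generators. Their proof uses exterior algebra and a bound
on the order of finite subgroups of $\mathrm{GL}_d(\Q)$. Diameter bounds for
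quotients of matrix semigroups appear in~\cite{GLSW}.

The proof of the height bound in~\cite{AGLSW} first conjugates the monoid into a
block triangular Wedderburn--Malcev form and estimates the height of the
conjugating matrix. It bounds the diagonal part by traces. It then expands a
product of generators into terms with fewer than $d$ off-diagonal factors. The
number of terms is controlled by the diameter bound, which is rederived there
from a factorisation forest theorem, a lemma based on exterior algebra, and the
bound for finite groups.

We keep the trace argument and the plan of expanding an exponentially long
product, and replace the two heavy ingredients. The normal form gives way to a
telescoping identity in the original coordinates (Lemma~\ref{lem:expand}), an
additive analogue of Reidemeister--Schreier rewriting. The diameter bound gives
way to a short induction on the powers of the Jacobson radical $J$
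(Lemma~\ref{lem:diameter}). This induction yields diameter $2^{O(d^3\log d)}$,
which is weaker than~\cite{BHKST} but sufficient.

The closest precedent for Lemma~\ref{lem:diameter} is Steinberg's
proof~\cite{St12} of the McNaughton--Zalcstein theorem, which builds on Tilson's
kernel category~\cite{Tilson} and on a lemma of Almeida, Margolis, Steinberg and
Volkov~\cite{AMSV}. Two ideas come from there. One is to label a position in a
word by the images of its prefix and suffix in a finite quotient. The other is
that, for matrices with two diagonal blocks, a factor between equal labels
contributes additively, so that in a finite monoid it can be deleted. A
quantitative iteration of that argument would have to count the elements of every
intermediate quotient. We instead replace the factor by a shorter word supplied
by the induction. The same labels, taken modulo $J$, then serve at every level,
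and the bound stays singly exponential and independent of $|X|$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X\subseteq\mat_d(\Q)$ is a finite set containing a nonzero matrix,
and $q$ is the least common denominator of its entries. The monoid $X^*$ contains
the identity matrix $\id$. In algebraic expressions, a word over $X$ stands for
the product of its letters. The length of a word $w$ is $|w|$.

\subsection{Height and Norm}

Let $Y\subseteq\mat_d(\Q)$ be finite. Let $q_Y$ be the least common denominator
of its entries, and let $p_Y$ be the largest absolute value of an entry of a
matrix in $q_YY$. As in~\cite{AGLSW}, the \emph{height} of $Y$ is
$\magn Y:=d\,q_Y\,p_Y$.

We compute with the submultiplicative norm $\|a\|:=\max_i\sum_j|a_{ij}|$. The
numbers $d$, $q$ and $\|a\|$, for $a\in X$, are all at most $\magn X$. In the
other direction, if $R$ is any positive common denominator of $Y$, then
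\begin{equation}\label{eq:height}
\magn Y\le d\,R^2\max_{a\in Y}\|a\|.
\end{equation}

\subsection{Traces and the Jacobson Radical}\label{sec:radical}

The three lemmas of this subsection are classical~\cite{Dickson,Sch}, and the
same facts are used in~\cite{AGLSW}.

\begin{lemma}\label{lem:trace}
If $X^*$ is finite, then the trace of each $s\in X^*$ is an integer in $[-d,d]$.
\end{lemma}

\begin{proof}
Two powers of $s$ coincide, so each eigenvalue of $s$ is zero or a root of unity.
Hence $\tr(s)$ is a rational algebraic integer of absolute value at most $d$.
\end{proof}

Let $E$ be the algebra spanned by $X^*$ over $\Q$, and put
\[
J:=\{c\in E \mid \tr(cb)=0\text{ for all }b\in E\}.
\]
We write $J^k$ for the linear span of all products of $k$ elements of $J$. The
subspace $J$ is the Jacobson radical of $E$, but we need only the following.

\begin{lemma}\label{lem:nil}
$J$ is a two-sided ideal of $E$, and $J^d=0$.
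\end{lemma}

\begin{proof}
The first claim follows from $\tr(ab)=\tr(ba)$. Each $c\in J$ satisfies
$\tr(c^n)=0$ for all $n\ge1$, so $c^d=0$ by Newton's identities.

It suffices to show that $JW\subsetneq W$ for each nonzero $E$-invariant subspace
$W\subseteq\Q^d$, since the spaces $J^k\Q^d$ then lose dimension until they
vanish. Let $W'$ be a maximal proper $E$-invariant subspace of $W$, and suppose
that $Jv\not\subseteq W'$ for some $v\in W$. Then $v\notin W'$, and $Jv+W'=W$ by
maximality. So $v\equiv cv\pmod{W'}$ for some $c\in J$. Iterating gives
$v\equiv c^dv=0$, a contradiction. Hence $JW\subseteq W'$.
\end{proof}

The span of the words of length at most $i$ grows strictly with $i$ until it
equals $E$, so the words of length less than $d^2$ span $E$. Also $\id\notin J$.
We can therefore fix words
\[
b_1=\id,\ b_2,\ \dots,\ b_r\qquad(r\le d^2)
\]
of length less than $d^2$ whose classes form a basis of $E/J$. Let
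$\pi\colon E\to E$ be the linear projection onto their span with kernel $J$. Thus
$\pi(\id)=\id$, and $\pi(a)\equiv a\pmod J$ for all $a\in E$. The map $\pi$ need
not respect products. It is computed from the symmetric \emph{trace matrix}
$T:=(\tr(b_ib_j))_{1\le i,j\le r}$.

\begin{lemma}\label{lem:gram}
The matrix $T$ is invertible, and for $a\in E$ we have
\begin{equation}\label{eq:gram}
\pi(a)=\sum_{i=1}^r\alpha_ib_i,\qquad\text{where}\quad
T\alpha=\bigl(\tr(ab_j)\bigr)_{1\le j\le r}.
\end{equation}
If $X^*$ is finite, it meets at most $N:=(2d+1)^{d^2}$ classes modulo $J$.
\end{lemma}

\begin{proof}
If $T\beta=0$, then $c=\sum_i\beta_ib_i$ satisfies $\tr(cb)=0$ both for $b=b_j$
and for $b\in J$. These matrices $b$ span $E$, so $c\in J$ and $\beta=0$.
Equation~\eqref{eq:gram} holds because $a-\pi(a)\in J$. Finally, if $X^*$ is
finite, Lemma~\ref{lem:trace} leaves at most $(2d+1)^r$ possible vectors
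$(\tr(ab_j))_j$ for $a\in X^*$, and this vector determines $\pi(a)$.
\end{proof}

\section{Structure of Products Modulo the Radical}\label{sec:structure}

We first write a word as a sum of short products, with the number of summands
depending on the length of the word. We then bound that length.

\subsection{Expansion of a Word}

The failure of $\pi$ to commute with multiplication by a generator is recorded
by the set
\[
C:=\{\pi(t)\,a-\pi(ta)\mid t\in X^*,\ a\in X\}\subseteq J.
\]

\begin{lemma}\label{lem:expand}
Every word of length $n$ is a sum of at most $(n+1)^{d-1}$ matrices of the form
$c_1\cdots c_k\,\pi(t)$, where $0\le k<d$, $c_1,\dots,c_k\in C$ and $t\in X^*$.
\end{lemma}

\begin{proof}
Since $\pi(\id)=\id$, telescoping gives
\[
a_1\cdots a_n=\pi(a_1\cdots a_n)+\sum_{i=1}^n
\underbrace{\bigl(\pi(a_1\cdots a_{i-1})\,a_i-\pi(a_1\cdots a_i)\bigr)}_{\in\,C}
\;a_{i+1}\cdots a_n
\]
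for all $a_1,\dots,a_n\in X$. Apply the same identity to each suffix
$a_{i+1}\cdots a_n$ on the right, and repeat. After $d$ rounds, every term that
still ends in a suffix has $d$ factors from $C$, and so vanishes by
Lemma~\ref{lem:nil}. What remains is at most $n^k$ terms
$c_1\cdots c_k\,\pi(t)$ for each $k<d$, and $\sum_{k<d}n^k\le(n+1)^{d-1}$.
\end{proof}

This already bounds the denominators, even when $X^*$ is infinite.

\begin{corollary}\label{cor:denominator}
If every matrix in $X^*$ has integer trace, then
$R:=\bigl(|\det T|\,q^{d^2}\bigr)^d$ is a common denominator of $X^*$.
\end{corollary}

\begin{proof}
For $a\in X^*$, Cramer's rule shows that the numbers $\alpha_i\det T$
from~\eqref{eq:gram} are integers. The matrices $q^{d^2-1}b_i$ are integral. So
$|\det T|\,q^{d^2}$ is a common denominator of $C\cup\pi(X^*)$. Each summand in
Lemma~\ref{lem:expand} is a product of at most $d$ matrices from this set.
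\end{proof}

\subsection{Diameter Bound via Powers of the Radical}

\begin{lemma}\label{lem:diameter}
Suppose that $X^*$ is finite. For each $k\ge1$, every word of length at least
$N^{2k-1}$ is congruent modulo $J^k$ to a shorter word. In particular, every
element of $X^*$ is represented by a word of length less than $N^{2d-1}$.
\end{lemma}

\begin{proof}
We use induction on $k$. By Lemma~\ref{lem:gram}, a word of length at least $N$
has two distinct prefixes that are congruent modulo $J$. Deleting the factor
between them settles the case $k=1$.

For the step from $k$ to $k+1$, put $m:=N^{2k-1}$ and let $|w|\ge N^2m$. Label
each of the $N^2+1$ positions $0,m,2m,\dots,N^2m$ in $w$ by the classes modulo
$J$ of the prefix before it and the suffix after it. Two labels coincide, so
$w=xuy$ as words, with
\[
|u|\ge m,\qquad xu\equiv x,\qquad uy\equiv y\pmod J.
\]
By induction there is a word $v$, shorter than $u$, with $u-v\in J^k$. Since
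$J^k\subseteq J$, also $vy\equiv y\pmod J$. Hence $xu^i-x$ and $v^jy-y$ lie in
$J$ for all $i,j\ge0$. For every $n\ge1$, telescoping now gives
\[
xu^ny-xv^ny\;=\sum_{i+j=n-1}xu^i\,(u-v)\,v^jy
\;\equiv\; n\cdot x(u-v)y\pmod{J^{k+1}}.
\]
As $X^*$ is finite, the left side takes the same value at two integers
$n\ne n'$. Subtracting and dividing by $n-n'$ shows that $x(u-v)y\in J^{k+1}$.
That is, $w$ is congruent modulo $J^{k+1}$ to the shorter word $xvy$.

The last claim is the case $k=d$, since $J^d=0$.
\end{proof}

\section{Height Bound for Finite Monoids}\label{sec:height}

\begin{theorem}\label{thm:height}
If $X^*$ is finite, then
\[
\magn{X^*}\le(2d+1)^{14d^4}\,\magn X^{3d^3}
\qquad\text{and}\qquad
\magn{X^*}\le\magn X^{45d^4}.
\]
\end{theorem}

\begin{proof}
Put $h:=\magn X$ and $K:=d^{3d^2}$. An $r\times r$ determinant with entries in
$[-d,d]$ has absolute value at most $r!\,d^r\le K$. So by Lemma~\ref{lem:trace}
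and Cramer's rule, $1\le|\det T|\le K$, and $|\alpha_i|\le K$
in~\eqref{eq:gram} whenever $a\in X^*$. Since $\|b_i\|\le h^{d^2-1}$, every
matrix in $C\cup\pi(X^*)$ has norm at most $2d^2Kh^{d^2}$.

By Lemmas~\ref{lem:diameter} and~\ref{lem:expand}, each $s\in X^*$ is a sum of
at most $N^{(2d-1)(d-1)}\le N^{2d^2}$ products of at most $d$ such matrices.
Thus
\[
\|s\|\le N^{2d^2}\bigl(2d^2Kh^{d^2}\bigr)^d.
\]
Corollary~\ref{cor:denominator} gives a common denominator
$R\le(Kh^{d^2})^d$. By~\eqref{eq:height},
\[
\magn{X^*}\le d\,(2d^2)^d\,K^{3d}\,N^{2d^2}\,h^{3d^3}
\le(2d+1)^{1+2d+9d^3+2d^4}\,h^{3d^3},
\]
which implies the first bound. For $d\ge2$ the second follows from
$2d+1\le d^3\le h^3$. For $d=1$ it holds because $X^*\subseteq\{0,1,-1\}$.
\end{proof}

To express this in bits, let $\size(Y)$ be the largest bit length of a numerator
or denominator of an entry of a matrix in $Y$, written in lowest terms.

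\begin{corollary}\label{cor:bits}
If $X^*$ is finite, then
\[
\size(X^*)=O\bigl(d^4\log d+d^3(\size(X)+\log q)\bigr),
\]
with an absolute implied constant. This is $O(d^4\log d+d^3\size(X))$ for integer
generators, and $O(|X|\,d^5\size(X))$ in general.
\end{corollary}

\begin{proof}
We have $\size(X^*)\le1+\log_2\magn{X^*}$ and
$\magn X\le d\,q^2\,2^{\size(X)}$. Now apply Theorem~\ref{thm:height}, and note
that $\log_2q\le|X|\,d^2\size(X)$.
\end{proof}

\begin{remark}
For rational generators, \cite{AGLSW} states the bit-size consequence of the
height bound as $O(d^9\size(X))$, using the estimate
$\log_2q\le d^2\size(X)$. Whenever that estimate holds,
Corollary~\ref{cor:bits} gives $O(d^5\size(X))$. The estimate can fail when many
generators have different denominators, and in fact no bound polynomial in $d$
and $\size(X)$ alone is possible. This affects neither the height bound nor the
complexity results of~\cite{AGLSW}.

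For an example, let $d\ge3$ and let $P$ consist of the first $2^{d-3}$ primes.
Let $X$ consist of the matrices of the following assignments to registers
$z_1,\dots,z_d$:
\[
z_2:=z_1/\ell\quad(\ell\in P),\qquad\qquad
z_j:=z_2+\dots+z_{j-1}\quad(3\le j\le d).
\]
Then $\size(X)=O(d)$. By induction on $j$, register $z_j$ can hold only finitely
many linear forms in the initial values, so $X^*$ is finite. Put $n_2:=1$ and
$n_j:=n_2+\dots+n_{j-1}=2^{j-3}$ for $j\ge3$. For any $P'\subseteq P$ of size
$n_j$, we can load $z_1\sum_{\ell\in P'}1/\ell$ into $z_j$ without changing any
later register. For $j\ge3$, split $P'$ into parts of sizes
$n_{j-1},\dots,n_2$, load $z_{j-1},\dots,z_2$ recursively in this order, and add.
So $\sum_{\ell\in P}1/\ell$ is an entry of a matrix in $X^*$. Its denominator is
$\prod_{\ell\in P}\ell$, and therefore $\size(X^*)>2^{d-3}$.
\end{remark}

\section{Finiteness and Membership}\label{sec:pspace}

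The upper bounds follow from the height bound in the same way as
in~\cite{AGLSW}. For the lower bound we use Kozen's theorem~\cite{Kozen}: given
maps $f_1,\dots,f_m,g$ from $\{1,\dots,d\}$ to itself, it is \pspace-complete to
decide whether $g$ lies in the monoid generated by $f_1,\dots,f_m$.

\begin{proposition}[\cite{AGLSW}]
The Finiteness Problem is in \pspace, and the Finite Membership Problem is
\pspace-complete.
\end{proposition}

\begin{proof}
The integer $H:=\magn X^{45d^4}$ has polynomially many bits. Only finitely many
matrices have all numerators and denominators bounded by $H$ in absolute value.
So by Theorem~\ref{thm:height}, $X^*$ is infinite exactly when one of its
elements violates this bound. Guess a word letter by letter, storing only its
current product. To test infiniteness, accept as soon as the bound is violated.
To test membership in a finite monoid, accept when the target appears. Both
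procedures use polynomial space, and Savitch's theorem makes them deterministic.

For hardness, send a map $f$ to the matrix that takes each unit vector $e_i$ to
$e_{f(i)}$. This embeds the finite monoid of all maps on $\{1,\dots,d\}$ in
$\mat_d(\Q)$, so Kozen's problem is a special case of the Finite Membership
Problem.
\end{proof}

\section{Integrality}\label{sec:integrality}

Corollary~\ref{cor:denominator} supplies the denominator needed by the lattice
algorithm of~\cite{BBR,AGLSW}, so the normal form can be dropped here too.

\begin{theorem}[\cite{AGLSW}]
One can decide in polynomial time whether $g^{-1}Xg\subseteq\mat_d(\Z)$ for some
$g\in\mathrm{GL}_d(\Q)$, and find such a matrix $g$ if there is one.
\end{theorem}

\begin{proof}
Compute a basis of $E$ by breadth-first search from $\id$, keeping and extending
only those words that are linearly independent of the earlier ones. Linear
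algebra then gives $J$, the words $b_i$ and the matrix $T$ in polynomial time.

If $g$ exists, all traces in $X^*$ are integers. We therefore reject unless $T$
is integral. Otherwise we compute the integer $R$ of
Corollary~\ref{cor:denominator}, which has polynomially many bits, and form the
lattices
\[
L_0:=\Z^d,\qquad L_{i+1}:=L_i+\sum_{a\in X}aL_i.
\]
If $RL_{i+1}\not\subseteq\Z^d$, then $R$ is not a common denominator of $X^*$,
so $g$ does not exist and we reject. If $L_{i+1}=L_i$, we output a matrix $g$
whose columns are a basis of $L_i$. This is correct because $aL_i\subseteq L_i$
for all $a\in X$.

Any round that does not halt at least doubles the index $[L_i:\Z^d]$, which stays
at most $R^d$. So there are at most $1+d\log_2R$ rounds. We store $RL_i$ in
Hermite normal form, whose entries are bounded by $R$ because
$R\Z^d\subseteq RL_i\subseteq\Z^d$. Hermite normal forms of integer matrices are
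computable in polynomial time~\cite{KB}, so each round takes polynomial time.
\end{proof}

\section{Discussion}

Our proof uses finiteness twice: to confine traces to the integers in $[-d,d]$,
and to exclude a nonconstant arithmetic progression in
Lemma~\ref{lem:diameter}. Lowering the exponent in the height bound was proposed
as a direction in~\cite{AGLSW}, and Theorem~\ref{thm:height} takes it from
$O(d^7)$ to $O(d^4)$. The only term of order $d^4$ comes from the diameter.
Substituting the bound $2^{O(d^2\log d)}$ of~\cite[Theorem~1]{BHKST} for
Lemma~\ref{lem:diameter} therefore gives $\magn{X^*}\le\magn X^{O(d^3)}$, at the
price of a proof that is no longer self-contained. We do not know the optimal
exponent, nor whether finiteness can be decided in polynomial time.

\begin{thebibliography}{99}
\small

\bibitem{AGLSW}
R.~Ait El Manssour, R.~Guttenberg, N.~Lhote, M.~Shirmohammadi and J.~Worrell.
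Revisiting finiteness of matrix monoids.
In \emph{ICALP 2026}, LIPIcs 374, 158:1--158:17. arXiv:2611.26143.

\bibitem{AMSV}
J.~Almeida, S.~Margolis, B.~Steinberg and M.~Volkov.
Representation theory of finite semigroups, semigroup radicals and formal
language theory.
\emph{Trans. Amer. Math. Soc.} 361(3):1429--1461, 2009.

\bibitem{BBR}
L.~Babai, R.~Beals and D.~Rockmore.
Deciding finiteness of matrix groups in deterministic polynomial time.
In \emph{ISSAC 1993}, 117--126.

\bibitem{BHKST}
G.~Bumpus, C.~Haase, S.~Kiefer, P.-I.~Stoienescu and J.~Tanner.
On the size of finite rational matrix semigroups.
In \emph{ICALP 2020}, LIPIcs 168, 115:1--115:13.

\bibitem{Dickson}
L.~E.~Dickson.
\emph{Algebras and Their Arithmetics}. University of Chicago Press, 1923.

\bibitem{GLSW}
R.~Guttenberg, N.~Lhote, M.~Shirmohammadi and J.~Worrell.
Burnside problems for matrix semigroup quotients with applications to border
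complexity. arXiv:2611.26102, 2026.

\bibitem{Jacob}
G.~Jacob.
Un algorithme calculant le cardinal, fini ou infini, des demi-groupes de
matrices. \emph{Theoret. Comput. Sci.} 5:183--204, 1977.

\bibitem{KB}
R.~Kannan and A.~Bachem.
Polynomial algorithms for computing the Smith and Hermite normal forms of an
integer matrix. \emph{SIAM J. Comput.} 8(4):499--507, 1979.

\bibitem{KR}
S.~Kiefer and A.~Ryzhikov.
The asymptotic size of finite irreducible semigroups of rational matrices.
arXiv:2601.01236, 2026.

\bibitem{Kozen}
D.~Kozen.
Lower bounds for natural proof systems. In \emph{FOCS 1977}, 254--266.

\bibitem{MS}
A.~Mandel and I.~Simon.
On finite semigroups of matrices.
\emph{Theoret. Comput. Sci.} 5:101--111, 1977.

\bibitem{MZ}
R.~McNaughton and Y.~Zalcstein.
The Burnside problem for semigroups. \emph{J. Algebra} 34:292--299, 1975.

\bibitem{Sch}
M.-P.~Sch\"utzenberger.
Finite counting automata. \emph{Inform. Control} 5:91--107, 1962.

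\bibitem{St12}
B.~Steinberg.
Yet another solution to the Burnside problem for matrix semigroups.
\emph{Canad. Math. Bull.} 55:188--192, 2012. arXiv:0811.2541.

\bibitem{St26}
B.~Steinberg.
A short proof of a bound on the size of finite irreducible semigroups of
rational matrices. arXiv:2601.03206, 2026.

\bibitem{Tilson}
B.~Tilson.
Categories as algebra: an essential ingredient in the theory of monoids.
\emph{J. Pure Appl. Algebra} 48:83--198, 1987.

\end{thebibliography}

\end{document}
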